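\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,enumerate}
\usepackage[OT2,T1]{fontenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\Qc}{\Q^{\mathrm{cyc}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\newcommand{\Seld}{\Sel_{p^{\infty}}^{\ddag}(E/\Qc)}

\theoremstyle{definition}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Proposition}[Th]{Proposition}
\newtheorem{Definition}[Th]{Definition}
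\newtheorem{Remark}[Th]{Remark}

\begin{document}

\title[A short proof of the Kundu--Ray theorem]{A short proof of the Kundu--Ray density theorem for cyclotomic Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Kundu and Ray on the density of elliptic curves whose Selmer group over the cyclotomic $\Z_p$-extension of $\Q$ vanishes. One elementary argument treats the ordinary, plus and minus Selmer groups, and the resulting bound is slightly stronger.
\end{abstract}

\maketitle

\section{Introduction}

The Iwasawa theory of elliptic curves goes back to B.~Mazur \cite{Maz72}, who examined how Selmer groups grow in the cyclotomic $\Z_p$-extension $\Qc$ of $\Q$. His theory is suited to primes of ordinary reduction. At supersingular primes its place is taken by the theory of plus and minus Selmer groups, due to S.~Kobayashi \cite{Kob03}. In either setting, the simplest possibility is that the Selmer group over $\Qc$ is zero, and with it the $\mu$- and $\lambda$-invariants.

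D.~Kundu and A.~Ray asked how often this happens when $p\geq 5$ is fixed and elliptic curves are ordered by height. Their main result \cite[Theorems 4.3--4.5]{KR21} concerns the curves of rank zero with good reduction at $p$. It says that requiring the Selmer group to vanish lowers the upper density of this family by at most
\begin{equation}\label{loss}
\fd_p^{(1)}+\sum_{l\neq p}\frac{(l-1)^2}{l^{p+2}}+\zeta(10)\frac{d(p)}{p^2}.
\end{equation}
The notation is recalled in Section \ref{sec:density}. The three terms account for three obstructions: the Tate--Shafarevich group, the Tamagawa numbers, and anomalous reduction. In Theorem \ref{main} we prove this result with the sum over primes $l$ replaced by its first term, $2^{-p-2}$. There are two tasks.
\begin{enumerate}
\item Show that the Selmer group vanishes when none of the obstructions is present.
\item Bound the frequency of the last two obstructions.
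\end{enumerate}

For the first task, Kundu and Ray use the cotorsion theorems of K.~Kato and Kobayashi, two Euler characteristic formulas, and two theorems on submodules of finite index. The shortest known route is to descend a Selmer class from $\Qc$ to $\Q$, as R.~Greenberg does in the ordinary case \cite[Proposition 3.8 and the remark after it]{Gre99}. Ray later used Greenberg's criterion in \cite{Ray24}. The difficulty then lies at the prime $p$, where two separate theories are called on. The ordinary case rests on a cohomological description of the image of the Kummer map \cite[\S\S2--3]{Gre99}. In the supersingular case, one constructs local points by Honda theory, proves that their conjugates generate the points of the formal group, and deduces the structure of the plus and minus subgroups \cite[\S8]{Kob03}.

We keep the descent and replace both local theories by one argument, given in full in Lemma \ref{points} and Proposition \ref{local}. We obtain the local points by solving a single power series equation, one coefficient at a time. Their trace relation then produces a Jordan block modulo $p$, which fills the whole local condition because it has the largest possible size. This uses no duality theorem, no Honda theory, no prior generation theorem, and no structure theory of Iwasawa modules.

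Only the proofs in this part are offered as new. Points with this trace relation occur in the work of A.~Nasybullin \cite{Nas}, B.~Perrin-Riou \cite{PR90} and Kobayashi. Evaluating a power series at roots of unity to obtain them is also the method of \cite[\S8]{Kob03}. The operator $\varphi^2-a\varphi+p$ below comes from T.~Honda \cite{Hon70} and Perrin-Riou, and our map $\delta$ is the analogue of R.~Coleman's $(1-\varphi/p)\log$, see \cite{Col79}. T.~Kataoka \cite{Kat21} has already treated non-anomalous ordinary and supersingular primes side by side, by means of Honda theory and in far greater generality.

For the second task, the existing treatments compute the densities of reduction types from Tate's algorithm; see \cite[\S4.1]{KR21}, and the exact results of J.~Cremona and M.~Sadek \cite{CS23} and of M.~Griffin, K.~Ono and W.-L.~Tsai \cite{GOT21}. We use only that the $j$-invariant has a pole of order at least $p$ at $l$ whenever $p$ divides the Tamagawa number at $l$. For the curve $y^2=x^3+Ax+B$ with $A$ fixed, this confines $B$ to two residue classes. A union bound then handles all primes $l$ at once, including $2$ and $3$.

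\section{Notation and Preliminaries}

\subsection{}
Throughout, $p\geq5$ is a fixed prime, $l$ denotes a prime, and $v_l$ is the $l$-adic valuation. Let $\gamma$ be a topological generator of $\Gamma=\Gal(\Qc/\Q)$. Let $K_n$ be the subfield of $\Q_p(\mu_{p^{n+1}})$ of degree $p^n$ over $\Q_p$, and put $K_\infty=\bigcup_n K_n$. The extension $K_\infty/\Q_p$ is totally ramified with group $\Gamma$. We write $\tr_{n/m}$ for the trace from $K_n$ to $K_m$.

We shall use twice the following \emph{fixed point principle}: a nonzero discrete $p$-primary $\Gamma$-module has a $\Gamma$-fixed element of order $p$. Indeed, any element of order $p$ generates a finite submodule killed by $p$, on which $\Gamma$ acts through a finite $p$-group.

\subsection{}
Let $E_{/\Q}$ be an elliptic curve with good reduction $\tE$ at $p$, and put $a=p+1-\#\tE(\F_p)$. The reduction is ordinary if $p\nmid a$. Otherwise it is supersingular, and $a=0$ by Hasse's bound. Let $\hE$ be the formal group of $E$ over $\Z_p$. For an algebraic extension $K/\Q_p$, let $\hE(K)$ be its group of points in the maximal ideal of $K$.

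In the supersingular case, $\ddag$ stands for either sign $\pm$, and $\hE^{\pm}(K_\infty)$ is the union of the groups
\[
\hE^{\pm}(K_n)=\left\{P\in\hE(K_n) : \tr_{n/m+1}P\in\hE(K_m)\text{ whenever }0\leq m<n,\ (-1)^m=\pm1\right\}.
\]
In the ordinary case $\ddag$ is the empty symbol, so that $\hE^{\ddag}=\hE$.

Let $S$ consist of $p$, $\infty$ and the primes of bad reduction, and let $\Q_S$ be the maximal extension of $\Q$ unramified outside $S$. The group $\Seld$ consists of the classes in $H^1(\Q_S/\Qc,E[p^\infty])$ which
\begin{enumerate}
\item vanish in $H^1(\Qc_w,E)$ for each place $w$ above a prime $l\in S\setminus\{p\}$, and
\item restrict into the Kummer image of $\hE^{\ddag}(K_\infty)\otimes\Q_p/\Z_p$ in $H^1(K_\infty,E[p^\infty])$.
\end{enumerate}
In the ordinary case this is the classical Selmer group, because $\hE(K_\infty)$ has finite index in $E(K_\infty)$. Over $\Q$, the group $\Sel_{p^\infty}(E/\Q)$ consists of the classes in $H^1(\Q_S/\Q,E[p^\infty])$ which vanish in $H^1(\Q_l,E)$ for all $l\in S$. It is an extension of $\Sha(E/\Q)[p^\infty]$ by $E(\Q)\otimes\Q_p/\Z_p$.

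\subsection{}
Let $c_l$ denote the Tamagawa number of an elliptic curve at $l$. We need the following textbook facts. The first two assume good reduction at $p$.
\begin{enumerate}[(F1)]
\item The logarithm of $\hE$ has the form $\log z=\sum_{k\geq1}b_kz^k/k$ with $b_k\in\Z_p$ and $b_1=1$. For $K/\Q_p$ finite, it defines a continuous Galois equivariant homomorphism $\hE(K)\to K$ whose kernel is a finite $p$-group. It maps $\hE(\Q_p)$ isomorphically onto $p\Z_p$. Moreover $E(K_n)/\hE(K_n)\cong\tE(\F_p)$. See \cite[IV.5, IV.6, VII.2]{Sil09}.
\item The Frobenius endomorphism $F$ of $\tE$ satisfies $F^2-aF+p=0$, see \cite[Theorem V.2.3.1]{Sil09}.
\item If $E$ has split multiplicative reduction at $l$, then $c_l=-v_l(j(E))$. Otherwise $c_l\leq4$. See \cite[Theorem VII.6.1]{Sil09}.
\item The kernel of $H^1(\Q_l,E)\to H^1(\Q_l^{\mathrm{nr}},E)$ is isomorphic to $H^1(\F_l,\Phi_l)$, where $\Phi_l$ is the finite group of components of the N\'eron model \cite[Proposition I.3.8]{Mil06}. Its order is therefore $\#\Phi_l(\F_l)=c_l$.
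\end{enumerate}

\section{Results for a fixed elliptic curve}

In this section, $E_{/\Q}$ has good reduction at $p$, and we assume that
\[
N:=\#\tE(\F_p)=p+1-a\quad\text{is prime to }p.
\]
This is automatic in the supersingular case. By (F1) we have $E(\Q_p)[p]=0$, so the fixed point principle gives
\begin{equation}\label{notorsion}
E(K_\infty)[p^\infty]=0.
\end{equation}
Hence the logarithm is injective on $\hE(K_\infty)$, and \emph{we identify $\hE(K_\infty)$ with its image in the additive group $K_\infty$}. Taking Galois invariants gives $\hE(K_\infty)\cap K_n=\hE(K_n)$. This is a compact subgroup of $K_n$, hence a finitely generated $\Z_p$-module. For $n=0$ it is $p\Z_p$, which is generated by
\[
u:=p/N.
\]

\subsection{The local condition at $p$}

\begin{Lemma}\label{points}
Put $x_{-1}=(p-1)u$ and $x_0=(a-2)u$. There exist $x_n\in\hE(K_n)$, for $n\geq1$, such that
\begin{equation}\label{trace}
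\tr_{n/n-1}x_n=ax_{n-1}-x_{n-2}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $I=t\Z_p\llbracket t\rrbracket$, and let $\hE(I)$ be the set $I$ with the group law of $\hE$. The substitution $\varphi\colon t\mapsto(1+t)^p-1$ is an endomorphism of this group. Modulo $p$ it sends $f$ to $f^p$, that is, it acts as Frobenius. By (F2), the endomorphism $D=\varphi^2-a\varphi+p$ of $\hE(I)$ takes values in $pI$. On $pI$ the logarithm converges $p$-adically, with values in $pI$. We thus have a homomorphism
\[
\delta\colon\hE(I)\longrightarrow(I,+),\qquad \delta(f)=\tfrac1p\log(Df)=\tfrac1p(\varphi^2-a\varphi+p)\log f.
\]
Since $\varphi(t)\equiv pt\pmod{t^2}$, for $c\in\Z_p$ and $k\geq1$ we have
\[
\delta(ct^k)\equiv(p^{2k-1}-ap^{k-1}+1)\,ct^k\pmod{t^{k+1}}.
\]
The factor in parentheses is a unit: it equals $N$ if $k=1$, and is $1$ modulo $p$ if $k>1$. Starting from $0$ and adding in $\hE(I)$ a suitable monomial of each degree $k=1,2,\dots$ in turn, we obtain in the $t$-adic limit a series $f\in I$ with $\delta(f)=t$.

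For $\eta\in\mu_{p^\infty}$ put $L(\eta)=\log(f(\eta-1))+u$. This is the logarithm of a point of $\hE(\Q_p(\eta))$, and $L$ commutes with the Galois action. Evaluate the identity $\log(Df)=pt$ at $t=\eta-1$ and add $Nu=p$. The result is
\[
L(\eta^{p^2})-aL(\eta^p)+pL(\eta)=p\eta.
\]
Now sum over the $p$-th roots $\eta$ of a given $\xi\in\mu_{p^\infty}$. These add up to zero, so
\begin{equation}\label{hecke}
\sum_{\eta^p=\xi}L(\eta)=aL(\xi)-L(\xi^p).
\end{equation}
Choose $\eta_k$ of order $p^k$ with $\eta_{k+1}^p=\eta_k$, and set
\[
x_n=\sum_{\omega\in\mu_{p-1}\subset\Z_p^\times}L(\eta_{n+1}^{\omega})\qquad(n\geq-1).
\]
For $n\geq0$ this is the trace of $L(\eta_{n+1})$ from $\Q_p(\eta_{n+1})$ to $K_n$, so it lies in $\hE(K_n)$. As $L(1)=u$, we get $x_{-1}=(p-1)u$, and \eqref{hecke} with $\xi=1$ gives $x_0=(a-2)u$. For $n\geq1$, the conjugates of $\eta_{n+1}^\omega$ over $\Q_p(\eta_n)$ are the $p$-th roots of $\eta_n^\omega$. Summing \eqref{hecke} over $\xi=\eta_n^\omega$ therefore gives \eqref{trace}.
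\end{proof}

The three local conditions have a common description. Let $V_0=\Q_p$, and for $m\geq1$ let $V_m\subset K_m$ be the kernel of $\tr_{m/m-1}$, which has dimension $p^m-p^{m-1}$. Then $K_n=V_0\oplus\dots\oplus V_n$, and $\tr_{n/m}$ is $p^{n-m}$ times the projection onto $K_m$. So $\tr_{n/m+1}x\in K_m$ if and only if the $V_{m+1}$-component of $x$ is zero. Consequently
\begin{equation}\label{M}
M:=\hE^{\ddag}(K_\infty)=\hE(K_\infty)\cap\Big(V_0\oplus\bigoplus_{m\in J}V_m\Big),
\end{equation}
where $J$ is the set of all positive integers in the ordinary case, of the even ones if $\ddag=+$, and of the odd ones if $\ddag=-$.

\begin{Proposition}\label{local}
The group $(M/pM)^\Gamma$ is generated by the class of $u$.
\end{Proposition}

\begin{proof}
It suffices to prove this with $M$ replaced by $M_n=M\cap K_n$, for each $n\in J$. The operator $\nu_m=\sum_{i=0}^{p-1}\gamma^{ip^{m-1}}$ acts on $K_m$ as $\tr_{m/m-1}$. With $T=\gamma-1$, it is congruent modulo $p$ to $T^{p^m-p^{m-1}}=T^{\dim V_m}$. Put
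\[
\nu=\prod_{m\in J,\ m\leq n}\nu_m,\qquad r=\sum_{m\in J,\ m\leq n}\dim V_m.
\]
Then $\nu\equiv T^r\pmod p$, and $\dim_{\F_p}M_n/pM_n\leq r+1$ by \eqref{M}. We claim that
\[
x_n\in M_n\quad\text{and}\quad\nu x_n\in\Z_p^\times u.
\]

In the supersingular case, \eqref{trace} reads $\nu_mx_m=-x_{m-2}$, or equivalently $x_m+x_{m-2}/p\in V_m$. Apply this for $m=n,n-2,\dots$. The second form shows that $x_n\in M_n$. The first shows that $\nu x_n$ is, up to sign, $x_0=-2u$ or $x_{-1}=(p-1)u$.

In the ordinary case, $M_n=\hE(K_n)$ and $\nu=\tr_{n/0}$ on $K_n$. Write $\tr_{m/0}x_m=e_mu$ with $e_m\in\Z_p$. By \eqref{trace}, $e_1=(a-1)^2-p$ and $e_m=ae_{m-1}-pe_{m-2}$ for $m\geq2$. Hence $e_n\equiv a^{n-1}N^2\not\equiv0\pmod p$. This proves the claim.

The class of $u$ in $M_n/pM_n$ is killed by $T$. It is nonzero, since $u/p$ does not lie in $M_n\cap\Q_p=p\Z_p$. By the claim, $T^rx_n\neq0$ and $T^{r+1}x_n=0$ in $M_n/pM_n$. The $r+1$ vectors $x_n,Tx_n,\dots,T^rx_n$ are therefore linearly independent, so they form a basis. The kernel of $T$ is then spanned by $T^rx_n$, which is a unit multiple of $u$.
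\end{proof}

\subsection{Vanishing of the Selmer group}

The next criterion is due to Greenberg in the ordinary case. For the supersingular case, compare \cite[Theorem 3.8]{KR21}.

\begin{Th}\label{vanishing}
Let $E_{/\Q}$ be an elliptic curve of rank zero with good reduction at $p$. Suppose that
\begin{enumerate}
\item $\Sha(E/\Q)[p]=0$,
\item $p\nmid c_l$ for every prime $l$,
\item $p\nmid\#\tE(\F_p)$.
\end{enumerate}
Then $\Seld=0$. In the supersingular case this holds for both signs.
\end{Th}

\begin{proof}
Suppose not. By the fixed point principle, $\Seld$ contains a $\Gamma$-fixed class $s$ of order $p$. By \eqref{notorsion} and inflation--restriction, the restriction maps
\[
H^1(\Q_S/\Q,E[p^\infty])\to H^1(\Q_S/\Qc,E[p^\infty])^\Gamma,\qquad
H^1(\Q_p,E[p^\infty])\to H^1(K_\infty,E[p^\infty])^\Gamma
\]
are isomorphisms. So $s$ comes from a class $s_0$ of order $p$ over $\Q$. We show that $s_0\in\Sel_{p^\infty}(E/\Q)$. This is a contradiction, since that group is zero by (1) and the assumption on the rank.

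A prime $l\in S\setminus\{p\}$ is unramified in $\Qc$. Hence the image of $s_0$ in $H^1(\Q_l,E)$ dies over $\Q_l^{\mathrm{nr}}$. It is killed by $p$, and also by $c_l$ according to (F4), so it is zero.

Now consider $p$. By \eqref{M}, the quotient $\hE(K_\infty)/M$ is torsion-free. As $p\nmid N$, the quotient $E(K_\infty)/M$ has no $p$-torsion, so the Kummer map embeds $M\otimes\Q_p/\Z_p$ in $H^1(K_\infty,E[p^\infty])$. Since $M$ is torsion-free, the $p$-torsion of $M\otimes\Q_p/\Z_p$ is identified with $M/pM$ by $x\mapsto x\otimes p^{-1}$. By Proposition \ref{local}, the restriction of $s$ to $K_\infty$ is therefore the Kummer class of $P\otimes p^{-1}$ for some $P\in\hE(\Q_p)$. The second isomorphism above shows that the restriction of $s_0$ to $\Q_p$ is also the Kummer class of $P\otimes p^{-1}$. Thus $s_0$ vanishes in $H^1(\Q_p,E)$.
\end{proof}

\section{Results for a varying elliptic curve}\label{sec:density}

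Let $\cE$ be the set of elliptic curves over $\Q$ up to isomorphism. Each has exactly one equation
\[
y^2=x^3+Ax+B,\qquad A,B\in\Z,
\]
for which no prime $l$ satisfies both $l^4\mid A$ and $l^6\mid B$. Its height is $\max(|A|^3,B^2)$. For $\mathcal S\subset\cE$, let $\mathcal S(X)$ be the set of its members of height less than $X$, and define the upper density
\[
\fd(\mathcal S)=\limsup_{X\to\infty}\frac{\#\mathcal S(X)}{\#\cE(X)}.
\]

\begin{Definition}
Let $\cE_1$ be the set of curves with $\Sha(E/\Q)[p^\infty]\neq0$. Let $\cE_2$ be the set of curves with $p\mid c_l$ for some $l$. Let $\cE_3$ be the set of curves with good reduction at $p$ and $p\mid\#\tE(\F_p)$. Put $\fd_p^{(i)}=\fd(\cE_i)$.
\end{Definition}

The condition defining $\cE_1$ is written in \cite{KR21} as $p\mid\#\Sha(E/\Q)[p^\infty]$. We have phrased it so as not to presuppose finiteness. As there, $d(p)$ is the number of pairs in $\F_p^2$ which are the coefficients of a nonsingular short Weierstrass equation having an $\F_p$-point of order $p$.

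\begin{Th}\label{counts}
We have
\begin{equation}\label{tam}
\fd_p^{(2)}\leq 2^{-p-2}
\end{equation}
and
\begin{equation}\label{anom}
\fd_p^{(3)}\leq\zeta(10)\frac{d(p)}{p^2}.
\end{equation}
\end{Th}

Before proving these estimates, we deduce the main theorem. Let $\cJ$ be the set of curves of rank zero with good reduction at $p$. Let $\cZ\subset\cJ$ be the subset on which $\Seld=0$, for both signs if the reduction is supersingular. The superscripts $\mathrm{ord}$ and $\mathrm{ss}$ select the curves with ordinary and with supersingular reduction at $p$.

\begin{Th}\label{main}
For every prime $p\geq5$,
\begin{align*}
\fd(\cZ^{\mathrm{ord}})&\geq\fd(\cJ^{\mathrm{ord}})-\fd_p^{(1)}-2^{-p-2}-\zeta(10)\frac{d(p)}{p^2},\\
\fd(\cZ^{\mathrm{ss}})&\geq\fd(\cJ^{\mathrm{ss}})-\fd_p^{(1)}-2^{-p-2},\\
\fd(\cZ)&\geq\fd(\cJ)-\fd_p^{(1)}-2^{-p-2}-\zeta(10)\frac{d(p)}{p^2}.
\end{align*}
\end{Th}

\begin{proof}
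Theorem \ref{vanishing} says that $\cJ\subset\cZ\cup\cE_1\cup\cE_2\cup\cE_3$. The same inclusion holds with either superscript on $\cJ$ and $\cZ$. For the superscript $\mathrm{ss}$ we may omit $\cE_3$, which contains no supersingular curve. Upper density is subadditive, so Theorem \ref{counts} gives all three inequalities.
\end{proof}

\begin{Remark}
The term $l=2$ of the sum in \eqref{loss} is $2^{-p-2}$. Hence these inequalities imply those of \cite[Theorems 4.3, 4.4 and 4.5]{KR21}, respectively. The first two of those theorems also describe the curves being counted as those whose Selmer group has $\Gamma$-Euler characteristic $1$. The zero module has Euler characteristic $1$, so our bounds hold under either description.
\end{Remark}

It remains to prove Theorem \ref{counts}. We count integer pairs in the box $|A|<X^{1/3}$, $|B|<X^{1/2}$. Only $O(X^{1/3})$ of them have $4A^3+27B^2=0$, so M\"obius inversion gives the familiar asymptotic of A.~Brumer \cite[Lemma 4.3]{Bru92}:
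\begin{equation}\label{total}
\#\cE(X)=\sum_{m<X^{1/12}}\mu(m)\left(\frac{4X^{5/6}}{m^{10}}+O\Big(\frac{X^{1/2}}{m^6}\Big)\right)+O(X^{1/3})\sim\frac{4X^{5/6}}{\zeta(10)}.
\end{equation}

\subsection{Tamagawa numbers on average}

\begin{proof}[Proof of \eqref{tam}]
Put $q_l=l^{\,p+v_l(864)}$. Thus $q_2=2^{p+5}$, $q_3=3^{p+3}$, and $q_l=l^p$ for $l\geq5$. Suppose that $E\in\cE(X)$ and $p\mid c_l$. As $p\geq5$, (F3) shows that
\[
j=1728\cdot\frac{4A^3}{4A^3+27B^2}
\]
satisfies $v_l(j)\leq-p$. In particular $AB\neq0$ and $l^p\leq|4A^3+27B^2|<31X$. Moreover,
\begin{equation}\label{square}
-\frac{27B^2}{4A^3}=1-\frac{1728}{j}\in1+2q_l\Z_l.
\end{equation}

Fix $l$ and $A$. If $B$ and $B'$ both satisfy \eqref{square}, then $w=B'/B$ is an $l$-adic unit with $(w-1)(w+1)\in2q_l\Z_l$. The two factors differ by $2$, so one of them has valuation at most $v_l(2)$, and the other lies in $q_l\Z_l$. Hence $B'\equiv\pm B\pmod{q_l}$, and $B$ is confined to two classes modulo $q_l$. Summing over $A$ and $l$,
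\[
\#\cE_2(X)\leq(2X^{1/3}+1)\sum_{l^p<31X}2\left(\frac{2X^{1/2}}{q_l}+1\right)\leq4X^{5/6}\sum_l\frac{2}{q_l}+O(X^{8/15}),
\]
because there are $O(X^{1/5})$ primes with $l^p<31X$. Finally,
\[
2^p\sum_l\frac2{q_l}\leq\frac1{16}+\frac2{27}+2\int_4^\infty\Big(\frac2x\Big)^5dx=\frac1{16}+\frac2{27}+\frac1{16}<\frac15.
\]
Since $\zeta(10)<5/4$, dividing by \eqref{total} gives $\fd_p^{(2)}\leq2^{-p-2}$.
\end{proof}

\begin{Remark}
The estimate in \cite[\S4.1]{KR21} concerns the Kodaira type $I_p$ at one prime $l$. A bound for $\fd_p^{(2)}$ must also allow for the types $I_{2p},I_{3p},\dots$, for short equations that are not minimal at $2$ or $3$, and for the sum over infinitely many $l$. The count above covers all of these.
\end{Remark}

\subsection{Anomalous reduction on average}

This last step is the same as in \cite[\S4.2]{KR21}.

\begin{proof}[Proof of \eqref{anom}]
As $p\geq5$, the chosen equation of $E$ is minimal at $p$. So if $E\in\cE_3$, the pair $(A,B)$ lies in one of $d(p)$ classes modulo $p$. Each class meets the box in $4X^{5/6}/p^2+O(X^{1/2})$ points, and we divide by \eqref{total}.
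\end{proof}

\begin{thebibliography}{99}

\bibitem{Bru92} A.~Brumer, \emph{The average rank of elliptic curves I}, Invent. Math. \textbf{109} (1992), 445--472.

\bibitem{Col79} R.~Coleman, \emph{Division values in local fields}, Invent. Math. \textbf{53} (1979), 91--116.

\bibitem{CS23} J.~E.~Cremona and M.~Sadek, \emph{Local and global densities for Weierstrass models of elliptic curves}, Math. Res. Lett. \textbf{30} (2023); arXiv:2003.08454.

\bibitem{Gre99} R.~Greenberg, \emph{Iwasawa theory for elliptic curves}, in: Arithmetic theory of elliptic curves (Cetraro, 1997), Lecture Notes in Math. \textbf{1716}, Springer, 1999, 51--144.

\bibitem{GOT21} M.~Griffin, K.~Ono and W.-L.~Tsai, \emph{Tamagawa products of elliptic curves over $\Q$}, Q. J. Math. \textbf{72} (2021); arXiv:2105.03513.

\bibitem{Hon70} T.~Honda, \emph{On the theory of commutative formal groups}, J. Math. Soc. Japan \textbf{22} (1970), 213--246.

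\bibitem{Kat21} T.~Kataoka, \emph{Equivariant Iwasawa theory for elliptic curves}, Math. Z. \textbf{298} (2021); arXiv:2008.02422.

\bibitem{Kob03} S.~Kobayashi, \emph{Iwasawa theory for elliptic curves at supersingular primes}, Invent. Math. \textbf{152} (2003), 1--36.

\bibitem{KR21} D.~Kundu and A.~Ray, \emph{Statistics for Iwasawa invariants of elliptic curves}, Trans. Amer. Math. Soc. \textbf{374} (2021); arXiv:2102.02411.

\bibitem{Maz72} B.~Mazur, \emph{Rational points of abelian varieties with values in towers of number fields}, Invent. Math. \textbf{18} (1972), 183--266.

\bibitem{Mil06} J.~S.~Milne, \emph{Arithmetic duality theorems}, second edition, BookSurge, 2006.

\bibitem{Nas} A.~G.~Nasybullin, \emph{Elliptic curves with supersingular reduction over $\Gamma$-extensions}, translated by I.~Minevich and F.~Sprung, arXiv:1203.1652.

\bibitem{PR90} B.~Perrin-Riou, \emph{Th\'eorie d'Iwasawa $p$-adique locale et globale}, Invent. Math. \textbf{99} (1990), 247--292.

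\bibitem{Ray24} A.~Ray, \emph{Statistics for Iwasawa invariants of elliptic curves, III}, arXiv:2404.09009.

\bibitem{Sil09} J.~H.~Silverman, \emph{The arithmetic of elliptic curves}, second edition, Graduate Texts in Math. \textbf{106}, Springer, 2009.

\end{thebibliography}

\end{document}
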